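\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\WL}{\texttt{WL}}
\DeclareMathOperator{\sel}{\texttt{sel}}
\DeclareMathOperator{\refine}{\texttt{ref}}
\DeclareMathOperator{\inv}{\texttt{inv}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\T}{\mathcal{T}}
\newcommand{\uend}{\hfill$\lrcorner$}

\title{A short proof of the exponential lower bound for Individualization-Refinement algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neuen and Schweitzer proved that individualization-refinement algorithms for graph isomorphism have search trees of exponential size on certain rigid graphs. Their theorem covers every cell selector, refinement operator and node invariant that is no stronger than the $k$-dimensional Weisfeiler-Leman algorithm, for a fixed $k$.

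We give a short proof of this theorem. Rigidity is obtained by correcting the diagonal of a sparse random matrix, and the nodes that survive pruning are counted by the dimension of one vector space. The proof also gives more: a single family of uncolored graphs works for all $k$, and $k$ may grow linearly with the number of vertices.
\end{abstract}

\section{Introduction}

Practical graph isomorphism solvers, beginning with McKay's nauty~\cite{mckay81,mckay-piperno}, are built on individualization and refinement. They color the vertices by invariant properties, branch over the vertices of a color class when no further progress is possible, and prune the resulting search tree using automorphisms and node invariants.

Miyazaki~\cite{miyazaki} found inputs that force exponential running time for one particular cell selection strategy, and Babai~\cite{babai} asked for the worst case complexity of the method in general. Neuen and Schweitzer~\cite{ns} settled the matter. For every $k$ they constructed rigid graphs whose pruned search trees have size $2^{\Omega(n)}$, provided that no component of the algorithm is stronger than the $k$-dimensional Weisfeiler-Leman algorithm. Their graphs are multipedes~\cite{gs} assembled from Cai-F\"urer-Immerman gadgets~\cite{cfi}. The analysis uses a closure operator, a meagerness condition, and a bound on the intersections of neighborhoods. For rigidity it invokes a theorem of Calkin~\cite{calkin} on the rank of sparse random matrices and then removes the remaining automorphisms by additional colors, whose effect has to be tracked through the count.

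The closest later work is by Dawar and Khan~\cite{dk}. From known results on random 3XOR formulas they derive rigid graphs of linear Weisfeiler-Leman dimension. This makes the search tree deep, and hence exponentially large before pruning. Depth alone does not bound the pruned tree, since an invariant might retain a single node on each level.

In this paper we prove the full theorem of~\cite{ns} with none of the tools listed above except the multipedes themselves. We start from an invertible sparse matrix over $\F$ in which any sum of $t$ rows has at least $2t$ ones, for all $t$ up to a small linear bound. Two observations then carry the proof. First, such a matrix is easy to find. Every square matrix can be made invertible by changing its diagonal, and this alters a sum of $t$ rows in at most $t$ places. Second, on a small set $X$ of variables, the equations that are sums of few rows form a vector space of dimension at most $|X|/2$. Each of the at least $2^{|X|/2}$ solutions of these equations shifts a node that involves the variables $X$ to an indistinguishable node. This one count shows both that the tree is deep and that it remains wide after pruning.

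The only result we use without proof is the pebble game characterization of the Weisfeiler-Leman algorithm. Our graphs do not depend on $k$, and the bound holds for all $k$ up to $\varepsilon n$, which answers a question from~\cite[Section~9]{ns}.

Several ideas are borrowed. The plan of exhibiting many tuples equivalent to one node, together with Lemma~\ref{la:tree}, is from~\cite{ns}. Restricting attention to short derivations in an expanding system is a standard technique of proof complexity, due to Ben-Sasson and Wigderson~\cite{bw}, Grigoriev~\cite{grigoriev} and Schoenebeck~\cite{schoenebeck}. The passage from locally consistent linear systems to strategies for Duplicator appears in~\cite{abd,ad,dk}. The fact about diagonals is folklore (see~\cite{kaist} for a version with signs), although we do not know of an earlier use of it for constructing rigid graphs.

\section{Preliminaries}

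\subsection{Graphs and vectors}

Graphs are finite, simple and undirected. A graph is \emph{rigid} if the identity is its only automorphism. A vertex coloring is \emph{discrete} if it is injective. For a tuple of vertices $\bar v=(v_1,\dots,v_t)$ we write $\bar v u$ for $(v_1,\dots,v_t,u)$. By $(G,\bar v)$ we denote the graph $G$ with $\bar v$ \emph{individualized}, that is, with the coloring $u\mapsto\{i \mid v_i=u\}$.

Let $[m]=\{1,\dots,m\}$. The \emph{weight} $|y|$ of $y\in\F^m$ is its number of nonzero entries. For $X\subseteq[m]$ we identify $\F^X$ with the space of vectors in $\F^m$ that vanish outside $X$. Orthogonality refers to the form $\sum_j x_jy_j$.

\subsection{The Weisfeiler-Leman algorithm}

Let $(G,c)$ be a colored graph and $k\ge1$. The \emph{$k$-dimensional Weisfeiler-Leman algorithm} first colors every $k$-tuple of vertices by its ordered isomorphism type. In each round it appends a multiset to the color of every tuple. For $k\ge2$ the multiset contains, for each vertex $u$, the list of colors of the $k$ tuples obtained by substituting $u$ for one entry. For $k=1$ it contains the colors of the neighbors. The algorithm stops when the partition into color classes is stable. We write $\WL_k(G,c)(u)$ for the final color of $(u,\dots,u)$, and $(G,c)\simeq_k(G',c')$ if every final color occurs equally often in the two graphs.

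\paragraph{Pebble games.}
The \emph{bijective $(k+1)$-pebble game} is played by Spoiler and Duplicator on two colored graphs $(G,c)$ and $(G',c')$ of equal order. There are $k+1$ pebbles, initially off the board. In each round Spoiler picks up a pebble, Duplicator names a bijection $f\colon V(G)\to V(G')$, and Spoiler puts the pebble on a pair $(u,f(u))$. Duplicator wins if at all times the pebbled pairs form a color-preserving isomorphism between induced subgraphs.

\begin{theorem}[\cite{cfi,hella,il}]\label{thm:game}
Duplicator has a winning strategy in this game if and only if $(G,c)\simeq_k(G',c')$. When she follows a winning strategy, every pebbled pair $(u,u')$ satisfies $\WL_k(G,c)(u)=\WL_k(G',c')(u')$.
\end{theorem}

\section{Individualization-refinement algorithms}

We use the model of~\cite{mckay-piperno,ns}. Our input graphs are uncolored, so we omit the initial coloring from the notation. An algorithm is given by three isomorphism-invariant functions.
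\begin{itemize}
\item A \emph{refinement operator} returns a coloring $\refine(G,\bar v)$ in which each entry of $\bar v$ has a color of its own.
\item A \emph{cell selector} returns, for every non-discrete coloring $c$, a color $\sel(G,c)$ that occurs at least twice. For discrete $c$ it returns $\bot$.
\item A \emph{node invariant} returns an element $\inv(G,\bar v)$ of a totally ordered set. For tuples $\bar v,\bar w$ of equal length and all vertices $u,u'$ it satisfies
\begin{equation}\label{eq:monotone}
\inv(G,\bar v)<\inv(G,\bar w)\;\Longrightarrow\;\inv(G,\bar vu)<\inv(G,\bar wu').
\end{equation}
(A further axiom on invariants in~\cite{ns} will not be needed.)
\end{itemize}

The nodes of the \emph{search tree} $\T^{\refine,\sel}(G)$ are tuples of vertices, and the root is the empty tuple. Let $\bar v$ be a node and $c=\refine(G,\bar v)$. If $c$ is discrete, then $\bar v$ is a leaf. Otherwise its children are the tuples $\bar vu$ with $c(u)=\sel(G,c)$. The entries of a node are distinct, so the tree is finite.

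\paragraph{Pruning.}
The \emph{pruned tree} $\T^{\refine,\sel}_{\inv}(G)$ consists of the nodes whose invariant is minimal among all nodes on the same level. If $G$ is rigid, then automorphisms allow no further pruning, and the size of this tree is a lower bound on the running time.

\paragraph{Realizability.}
Following~\cite{ns}, we call the three functions \emph{$k$-realizable} if they use only information available to the $k$-dimensional Weisfeiler-Leman algorithm:
\begin{itemize}
\item if $(G,c)\simeq_k(G',c')$, then $\sel(G,c)=\sel(G',c')$;
\item if $(G,\bar v)\simeq_k(G',\bar v')$, then $\inv(G,\bar v)=\inv(G',\bar v')$;
\item if $(G,\bar v)\simeq_k(G',\bar v')$ and $\WL_k(G,\bar v)(u)=\WL_k(G',\bar v')(u')$, then $\refine(G,\bar v)(u)=\refine(G',\bar v')(u')$.
\end{itemize}
In~\cite{ns} the last condition is phrased by saying that $\WL_k$ refines $\refine$. We have made explicit that it applies to the names of the colors across equivalent inputs. This is how it is used in the proof of~\cite[Lemma~3.3]{ns}. The selector sees these names, and unconstrained names could pass arbitrary information to it.

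We can now state the result. For constant $k$ it gives the main theorem of Neuen and Schweitzer~\cite[Theorem~3.2]{ns}.

\begin{theorem}\label{thm:main}
There are a constant $\varepsilon>0$ and rigid graphs $(G_n)_{n\in\mathbb N}$ with $|V(G_n)|\le n$ such that, for all sufficiently large $n$, all $1\le k\le\varepsilon n$ and all $k$-realizable $\sel$, $\refine$ and $\inv$,
\[
|\T^{\refine,\sel}_{\inv}(G_n)|\ge2^{\varepsilon n}.
\]
\end{theorem}

Realizability enters the proof only through the next lemma.

\begin{lemma}[cf.\ {\cite[Lemma~3.3]{ns}}]\label{la:tree}
Let $\sel$, $\refine$ and $\inv$ be $k$-realizable.
\begin{enumerate}
\item[(a)] If $(G,\bar vu)\simeq_k(G,\bar vu')$ for some vertices $u\ne u'$, then $\bar v$ is not a leaf of $\T^{\refine,\sel}(G)$.
\item[(b)] If $\bar v$ is a node of $\T^{\refine,\sel}_{\inv}(G)$ and $(G,\bar v)\simeq_k(G,\bar w)$, then so is $\bar w$.
\end{enumerate}
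\end{lemma}

\begin{proof}
Suppose that $(G,\bar vu)\simeq_k(G,\bar wu')$, and let $c=\refine(G,\bar v)$ and $c'=\refine(G,\bar w)$. Fix a winning strategy for Duplicator on $(G,\bar vu)$ and $(G,\bar wu')$. It also wins on $(G,\bar v)$ and $(G,\bar w)$. By Theorem~\ref{thm:game} and the realizability of $\refine$, it only pairs vertices whose colors under $c$ and $c'$ agree. Hence it wins on $(G,c)$ and $(G,c')$ as well. Moreover, if Spoiler pebbles $u$, its partner must be $u'$. Thus
\[
(G,\bar v)\simeq_k(G,\bar w),\qquad \sel(G,c)=\sel(G,c'),\qquad c(u)=c'(u').
\]
Taking $\bar w=\bar v$ proves (a). By induction on the length, the three statements also show that a tuple equivalent to a node of $\T^{\refine,\sel}(G)$ is itself a node. Equivalent nodes lie on the same level and have the same invariant, which proves (b).
\end{proof}

\section{The multipede construction}

Our graphs encode a linear system $Ax=0$ of the following kind. We show in Section~\ref{sec:matrices} that such systems exist.

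\begin{definition}
Let $1\le\ell\le m$. A matrix $A\in\F^{m\times m}$ is \emph{$\ell$-admissible} if it is invertible, each of its rows has weight at most $8$, and
\begin{equation}\label{eq:expansion}
|yA|\ge2|y|\qquad\text{for all row vectors $y\in\F^m$ with $|y|\le\ell$.}
\end{equation}
\end{definition}

Let $A$ be $\ell$-admissible and let $N_i=\{j\mid A_{ij}=1\}$. The sets $N_1,\dots,N_m$ are distinct and cover $[m]$, and $2\le|N_i|\le8$. The graph $R(A)$ has three kinds of vertices:
\begin{itemize}
\item \emph{variable vertices}, which are the maps $\{j\}\to\F$ for $j\in[m]$;
\item \emph{equation vertices}, which are the maps $u\colon N_i\to\F$ with $\sum_{j\in N_i}u(j)=0$, for $i\in[m]$;
\item \emph{anchors} $p_0,\dots,p_m,q,r$.
\end{itemize}
Each equation vertex is adjacent to its restrictions to single variables. For $j\in[m]$, the anchor $p_j$ is adjacent to the two variable vertices with domain $\{j\}$. Finally, $p_0,\dots,p_m$ form a path, and $q$ is adjacent to $p_0,\dots,p_m$ and $r$. There are at most $131m+3$ vertices. Apart from the anchors, which take the place of vertex colors as in~\cite[Section~7]{ns}, this is the usual multipede.

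\begin{lemma}\label{la:rigid}
The graph $R(A)$ is rigid.
\end{lemma}

\begin{proof}
Let $\gamma$ be an automorphism. Every variable vertex is adjacent to an anchor and to an equation vertex, so $r$ is the only vertex of degree $1$. Hence $\gamma$ fixes $r$ and $q$ and maps the path $p_0,\dots,p_m$ to itself. On this path only $p_0$ has degree $2$, so $\gamma$ fixes all anchors.

It follows that $\gamma$ preserves each pair of variable vertices, and thus acts on the variable vertices by adding some $x\in\F^m$. An equation vertex is determined by its neighbors. Therefore $\gamma$ sends the zero map on $N_i$ to $x|_{N_i}$, which must be an equation vertex. So $Ax=0$. This gives $x=0$, and $\gamma$ is the identity.
\end{proof}

\section{The Weisfeiler-Leman refinement and local solutions}

Fix an $\ell$-admissible matrix $A$. Although $Ax=0$ has only the trivial solution, it has many solutions locally. For $X\subseteq[m]$ with $|X|\le\ell$ define
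\[
\Eq(X)=\{yA\mid |y|\le\ell\}\cap\F^X,\qquad
\Sol(X)=\{x\in\F^X\mid x\perp\Eq(X)\}.
\]
Thus $\Eq(X)$ consists of the equations on $X$ that are sums of at most $\ell$ rows, and $\Sol(X)$ is the space of their solutions.

\begin{lemma}\label{la:local}
Let $S\subseteq X\subseteq[m]$ and $|X|\le\ell$. Then
\begin{enumerate}
\item[(a)] $\dim\Sol(X)\ge|X|/2$, and
\item[(b)] restriction to $S$ maps $\Sol(X)$ onto $\Sol(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y=\{y\mid |y|\le\ell,\ yA\in\F^X\}$. By~\eqref{eq:expansion}, every $y\in Y$ has weight at most $|X|/2\le\ell/2$. Hence $Y$ is closed under addition. A subspace of dimension $d$ contains a vector of weight at least $d$, namely the sum of a basis in reduced echelon form. So $\dim Y\le|X|/2$. Its image $\Eq(X)$ is therefore a subspace of dimension at most $|X|/2$, which proves (a).

Let $P\subseteq\F^S$ be the image of $\Sol(X)$ under restriction. A vector in $\F^S$ is orthogonal to $P$ if and only if it is orthogonal to $\Sol(X)$, that is, if and only if it lies in $\Eq(X)$. So the orthogonal complement of $P$ in $\F^S$ is $\Eq(X)\cap\F^S=\Eq(S)$. Hence $P=\Sol(S)$.
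\end{proof}

Local solutions act as local symmetries of $G=R(A)$. The \emph{support} $\supp(u)$ of a vertex $u$ is its domain, and is empty if $u$ is an anchor. The support of a tuple is the union of the supports of its entries. For $x\in\Sol(X)$ and $\supp(u)\subseteq X$ we put
\[
u+x=u+x|_{\supp(u)},
\]
with anchors left unchanged. This is again a vertex, because row $i$ of $A$ belongs to $\Eq(X)$ whenever $N_i\subseteq X$. The shift $u\mapsto u+x$ is its own inverse and preserves supports and edges. It is thus an automorphism of the subgraph induced by the vertices with support in $X$. We shift tuples entrywise.

\begin{lemma}\label{la:shift}
Let $\bar v$ be a tuple with support $S$, where $|S|+8(k+1)\le\ell$. Then $(G,\bar v)\simeq_k(G,\bar v+x)$ for every $x\in\Sol(S)$.
\end{lemma}

\begin{proof}
We give a winning strategy for Duplicator. At any moment let $X$ be the union of $S$ and the supports of the pebbled vertices of the first graph. Then $|X|\le\ell$. Duplicator maintains a vector $z\in\Sol(X)$ that extends $x$ and for which every pebbled pair has the form $(u,u+z)$. This suffices to win, since the shift by $z$ is an automorphism of an induced subgraph containing $\bar v$ and the pebbled vertices, and it maps $\bar v$ to $\bar v+x$.

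She starts with $z=x$. When Spoiler picks up a pebble, she restricts $z$ to the new set $X$, as Lemma~\ref{la:local}(b) permits. At most $k$ pebbles remain on the board, so $|X\cup C|\le\ell$ whenever $C$ is the support of a vertex. For each such $C$ she uses Lemma~\ref{la:local}(b) to extend $z$ to some $z_C\in\Sol(X\cup C)$, and she plays
\[
f(u)=u+z_{\supp(u)}.
\]
This map permutes the vertices of each given support, so it is a bijection. When Spoiler pebbles $(u,f(u))$, she replaces $z$ by $z_{\supp(u)}$.
\end{proof}

\section{Admissible matrices}\label{sec:matrices}

\begin{theorem}\label{thm:matrices}
For every $\ell\ge1$ there is an $\ell$-admissible matrix of order $m=2^{16}\ell$.
\end{theorem}

We obtain expansion and invertibility one after the other. Expansion comes from the usual union bound for random expanders (cf.~\cite[Section~4]{vadhan}).

\begin{lemma}\label{la:random}
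For $m=2^{16}\ell$ there is a matrix $B\in\F^{m\times m}$ with rows of weight at most $7$ such that $|yB|\ge3|y|$ whenever $|y|\le\ell$.
\end{lemma}

\begin{proof}
Let each row be a sum of seven unit vectors, all drawn uniformly and independently. Fix $y$ of weight $t$ with $1\le t\le\ell$. Then $yB$ is a sum of $7t$ draws. Order them, and call a draw a \emph{repeat} if it equals an earlier one. If there are $\rho$ repeats, then at least $7t-2\rho$ unit vectors are drawn exactly once. So $|yB|<3t$ requires at least $2t$ repeats. Conditioned on the earlier draws, each draw is a repeat with probability at most $7t/m$. Using $\binom mt\le(em/t)^t$ and $t/m\le2^{-16}$, we see that some $y$ fails with probability at most
\[
\sum_{t=1}^{\ell}\binom mt\binom{7t}{2t}\Bigl(\frac{7t}{m}\Bigr)^{2t}
\le\sum_{t=1}^{\ell}\Bigl(e\cdot2^7\cdot49\cdot\frac tm\Bigr)^{t}
\le\sum_{t=1}^{\ell}3^{-t}<1.\qedhere
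\]
\end{proof}

\begin{lemma}[folklore]\label{la:diagonal}
For every $B\in\F^{m\times m}$ there is a diagonal matrix $D$ such that $B+D$ is invertible.
\end{lemma}

\begin{proof}
We choose the diagonal entries $d_1,\dots,d_m$ in turn so that all leading principal minors of $B+D$ equal $1$. Suppose the minor of order $i-1$ equals $1$, as is the case for $i=1$ by convention. Expanding the minor of order $i$ along its last row gives $d_i+\beta$, where $\beta$ does not depend on $d_i,\dots,d_m$. Set $d_i=1+\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrices}]
Take $B$ and $D$ from the two lemmas. The matrix $A=B+D$ is invertible and has rows of weight at most $8$. For $|y|\le\ell$ we have $|yA|\ge|yB|-|yD|\ge3|y|-|y|=2|y|$.
\end{proof}

\section{Lower bounds for individualization-refinement algorithms}

It remains to find one node of the pruned tree whose support has the right size, and to shift it.

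\begin{theorem}\label{thm:lower}
Let $s\ge8k+15$, let $A$ be $2s$-admissible and let $G=R(A)$. Then
\[
|\T^{\refine,\sel}_{\inv}(G)|\ge2^{s/2}
\]
for all $k$-realizable $\sel$, $\refine$ and $\inv$.
\end{theorem}

\begin{proof}
Write $\T$ and $\T_{\inv}$ for the search tree and the pruned tree. By the choice of $s$, Lemma~\ref{la:shift} applies to every tuple whose support has size at most $s+7$.

\medskip\noindent\textit{Claim 1.} A node $\bar v$ of $\T$ with $|\supp(\bar v)|<s$ is not a leaf.

\smallskip\noindent\textit{Proof.}
Let $S=\supp(\bar v)$ and choose $X\supseteq S$ of size $2s$. By Lemma~\ref{la:local}(a) we have $\dim\Sol(X)\ge s>|S|$. So some $x\in\Sol(X)$ vanishes on $S$ and has $x_j=1$ for some $j$. Let $u,u'$ be the two variable vertices with support $\{j\}$. The restriction of $x$ to $S\cup\{j\}$ lies in $\Sol(S\cup\{j\})$ and shifts $\bar vu$ to $\bar vu'$. Now apply Lemmas~\ref{la:shift} and~\ref{la:tree}(a).\uend

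\medskip\noindent\textit{Claim 2.} Some node $\bar v$ of $\T_{\inv}$ satisfies $s\le|\supp(\bar v)|\le s+7$.

\smallskip\noindent\textit{Proof.}
Every level of $\T$ contains a node of $\T_{\inv}$, and the last level consists of leaves. By Claim~1, $\T_{\inv}$ therefore has a node with support of size at least $s$. Let $\bar v$ be a shortest such node, let $\bar v'$ be its parent in $\T$, and let $\bar w$ be a node of $\T_{\inv}$ on the level of $\bar v'$. Then $|\supp(\bar w)|<s$, so $\bar w$ has a child by Claim~1. If $\inv(G,\bar w)<\inv(G,\bar v')$, then by~\eqref{eq:monotone} this child has a smaller invariant than $\bar v$, which is impossible. Hence $\bar v'$ belongs to $\T_{\inv}$, and so $|\supp(\bar v')|<s$. The last entry of $\bar v$ adds at most $8$ variables.\uend

\medskip
Take $\bar v$ from Claim~2 and let $S=\supp(\bar v)$. By Lemmas~\ref{la:shift} and~\ref{la:tree}(b), all tuples $\bar v+x$ with $x\in\Sol(S)$ are nodes of $\T_{\inv}$. They are distinct, since every variable in $S$ lies in the support of an entry of $\bar v$. By Lemma~\ref{la:local}(a) there are at least $2^{|S|/2}\ge2^{s/2}$ of them.
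\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varepsilon=2^{-29}$. For $n<2^{31}$ let $G_n$ be a single vertex. For $n\ge2^{31}$ put $s=\lfloor n/2^{25}\rfloor$ and $G_n=R(A)$, where $A$ is a $2s$-admissible matrix of order $m=2^{17}s$ given by Theorem~\ref{thm:matrices}. This graph has at most $131m+3\le2^{25}s\le n$ vertices and is rigid by Lemma~\ref{la:rigid}. For $k\le\varepsilon n$ we have $8k+15\le n/2^{26}+15\le s$. So by Theorem~\ref{thm:lower} the pruned tree has at least $2^{s/2}\ge2^{\varepsilon n}$ nodes.
\end{proof}

\section{Discussion}

We have derived the lower bound of Neuen and Schweitzer from the existence of one invertible sparse matrix with expanding rows. Randomness is used only in Lemma~\ref{la:random}. Any other matrix with bounded row weight and the same expansion up to a linear bound would serve, with different constants, and its diagonal can be corrected in polynomial time.

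Goldberg~\cite{goldberg} showed that individualization and refinement, combined with component recursion and a suitable cell selector, achieves running time $2^{O(n)}$. Our constant $\varepsilon$ is very small, and we have not tried to improve it. It would be interesting to determine the best exponent, and how it decreases as the ratio $k/n$ grows.

\end{document}
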